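\documentclass[oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Burgess bounds for mixed character sums of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the restriction on the length in the bound of Heath-Brown and
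Pierce for character sums with a real polynomial phase. This costs two
extra terms. One is unavoidable, and the other affects the saving only to
lower order as the degree grows. For a sum over a full period, the saving
in the exponent is asymptotically tripled.
\end{abstract}

\section{Introduction}

Throughout, $\chi$ is a non-principal character to a prime modulus $q$,
and $f$ is a real polynomial of degree at most $d$, where $d\ge1$. With
$e(t)=e^{2\pi it}$, we study
\[ S(f;N,H)=\sum_{N<n\le N+H}e(f(n))\chi(n). \]
For constant $f$, Burgess \cite{Bur63} obtained cancellation once
$H>q^{1/4+\ep}$. The same threshold was reached for linear $f$ by Burgess
\cite{Bur88} and by Friedlander and Iwaniec \cite{FI}, and for general $f$
by Enflo \cite{Enf} and Chang \cite{Cha}. The strongest estimate in this
line of work is due to Heath-Brown and Pierce \cite{HBP}. It became
unconditional with the proof of the main conjecture in Vinogradov's mean
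value theorem \cite{BDG}, \cite{Woo19}. Put
\[ D=\frac{d(d+1)}2 . \]

\begin{thm}[Heath-Brown and Pierce]\label{thm_HBP}
For an integer $r>D$ and $H<q^{\frac12+\frac1{4(r-D)}}$,
\beq\label{HBP}
S(f;N,H)\ll_{r,\ep}H^{1-\frac1r}q^{\frac1{4r}+\frac1{4r(r-D)}+\ep}.
\eeq
\end{thm}

There are versions for square-free moduli by Kerr \cite{Ker} and in several
variables by Pierce \cite{Pie}, with similar restrictions on $H$. The
restriction has a simple source. The Burgess method turns one sum of length
$H$ into about $H^2/K$ sums of length $K$, and tells these apart by their
starting points modulo $q$. When $H^2/K>q$ the starting points run out.
Thus (\ref{HBP}) never saves more than $q^{1/(4r)}$ in its stated range, and
cutting a longer sum into admissible pieces does no better.

Our main result has no condition on $H$.

\begin{thm}\label{thm_main}
There is an absolute constant $C$ such that, for all $d\ge1$, all integers
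$r>D$, and all $H\ge1$,
\[
S(f;N,H)\ll_{r,\ep}H^{1-\frac1r+\ep}q^{\frac1{4r}}
\Bigl(q^{\frac1{4(r-D)}}+H^{\frac Cd}\Bigr)^{\frac1r}+Hq^{-\frac12},
\]
uniformly in $N$ and $f$. In particular (\ref{HBP}) holds for
$H\le q^{d/(4C(r-D))}$.
\end{thm}

The last term is best possible: as observed in \cite{HBP}, the sum has
modulus exactly $Hq^{-1/2}$ when $f(n)=n/q$ and $q\mid H$. A suitable choice
of $r$ gives the following.

\begin{thm}\label{thm_R}
There is a number $R=R(d)=D+O(d)$ such that, for all $H\ge q^{1/2}$,
\[ S(f;N,H)\ll_d H\bigl(q^{1/4}/H\bigr)^{1/R}+Hq^{-1/2}. \]
\end{thm}

For a comparison, write the bound at $H=q$ as $q^{1-\delta+\ep}$. As
$d\to\infty$, Theorem \ref{thm_HBP} yields
$\delta=1/(4D+4)\sim 1/(2d^2)$, while Theorem \ref{thm_R} yields
\[ \delta\sim\frac{3}{2d^2}. \]

Our proof gives $C=10^6$, and we have not tried to reduce this. The next two
theorems are of use for small degrees as well. The first enlarges the range
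in Theorem \ref{thm_HBP} for every $d\ge2$ and every $r>D$.

\begin{thm}\label{thm_range}
For an integer $r>D$, the bound (\ref{HBP}) holds in each of these cases:
\begin{itemize}
\item[(i)] $d\ge2$ and $H\le q^{\frac12+\frac1{4(r-D)}+\frac d{4(r-d)}}$;
\item[(ii)] $r\le D+\max(1,d/12)$ and $H\le q$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm_small}
Let $w=\lfloor (d-1)^2/4\rfloor+1$. Then for $H\le q$,
\[ S(f;N,H)\ll_{d,\ep}H^{1-\frac1{2w}}q^{\frac1{4w}+\ep}. \]
\end{thm}

For example, when $d=5$ and $H=q$ this gives $\delta=1/20$ in place of
$1/64$.

One would like to delete the term $H^{C/d}$ from Theorem \ref{thm_main}, so
that (\ref{HBP}) would hold for all $r>D$ and all $H\le q$. We have not been
able to do this. Nor do we improve Theorem \ref{thm_HBP} for
$H\le q^{1/2}$.

Our strategy is to tell the short sums apart by their phases as well as
their starting points. The mean value estimate of \cite{HBP} already runs
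over all phases, so this costs nothing. The main task is to show that the
polynomials $f(n+aZ)$ are well separated modulo one as \emph{both} $n$ and
$a$ vary, unless all the higher coefficients of $f$ have a good common
rational approximation. Polynomials of that exceptional kind are then
treated with moments of much lower order.

Several ingredients are borrowed. The shift $n\mapsto n+ab$ is used as in
\cite{FI} and \cite{Ker}. Separating the translates of a polynomial is the
basis of Vinogradov's treatment of Weyl sums \cite[Chapter 5]{Vau}, and
additional multiplicative averaging was used for such sums by Wooley
\cite{Woo95}. Lemma \ref{lemma_lift} resembles the gluing of frequencies in
\cite{MRT}. Section \ref{sec_moderate} adapts the classical pigeonhole
argument for the Prouhet--Tarry--Escott problem, and Section \ref{sec_long}
uses the $q$-analogue of van der Corput's method \cite{HB78}.

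\section{The Burgess method with coefficient separation}\label{sec_Burgess}

We may take $N$ and $H$ to be integers, with $H$ large in terms of $d$.
After translating $f$, the sum becomes
\[ S=\sum_{0<n\le H}\chi(N+n)e(f(n)),\qquad f(Z)=\sum_{i=0}^d\al_iZ^i. \]
We set $s=r-D$. Implied constants may depend on $d$, $\ep$ and the order of
the moment in use, and $\ep$ may change from line to line. For a polynomial
$F$ we write $[F]_i$ for its coefficient of degree $i$, and
$F^{[i]}=F^{(i)}/i!$.

Let $V_{r,d}(K)$ be the set of integer vectors $\xbf\in[1,K]^{2r}$ with
$x_1^i+\dots+x_r^i=x_{r+1}^i+\dots+x_{2r}^i$ for $1\le i\le d$. By
\cite{BDG} or \cite{Woo19},
\beq\label{VMT}
|V_{r,d}(K)|\ll K^{2r-D+\ep}\qquad(r\ge D).
\eeq
Call $\xbf\in\Z^{2r}$ \emph{bad} if each entry is congruent modulo $q$ to
another entry, and \emph{good} otherwise. If $K\le q$ there are $O(K^r)$ bad
vectors in $[1,K]^{2r}$. For good $\xbf$, and $G\in\Z[Z]$ of degree at most
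$d$, Weil's bound \cite{Weil} gives
\beq\label{Weil}
\sum_{m\bmod q}e\Bigl(\frac{G(m)}q\Bigr)
\prod_{i=1}^r\chi(m+x_i)\overline{\chi}(m+x_{r+i})\ll q^{1/2}.
\eeq

Given a positive integer $K$, divide the $i$-th coordinate of $(\R/\Z)^d$
into $K^i$ equal half-open intervals. This produces $K^D$ \emph{boxes} $B$.
We write $\be(b)=\be_1b+\dots+\be_db^d$.

\begin{lemma}\label{lemma_box}
There are weights $0\le c(\xbf)\le2$ such that, for all complex $z_b$,
\[
\sum_B\sup_{\be\in B}\Bigl|\sum_{b\le K}z_be(\be(b))\Bigr|^{2r}
\ll K^D\sum_{\xbf\in V_{r,d}(K)}c(\xbf)
\prod_{i=1}^rz_{x_i}\overline{z_{x_{r+i}}}.
\]
\end{lemma}

Indeed, let $W(\be,t)$ be the sum over $b\le t$. If $\be$ and $\be'$ share a
box, partial summation and H\"older's inequality give
\[ |W(\be,K)|^{2r}\ll|W(\be',K)|^{2r}+K^{-1}\int_0^K|W(\be',t)|^{2r}dt. \]
The lemma follows on averaging over $\be'\in B$, summing over $B$, and using
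orthogonality.

Now let $K\le H$, and let $\Acal\subseteq[1,H/K]$ be a nonempty set of
integers coprime to $q$. To each pair $(n,a)$ with $|n|\le H$ and
$a\in\Acal$ we attach the residue $m\equiv(N+n)\overline a\pmod q$ and the
numbers $\be_i=a^if^{[i]}(n)$ for $2\le i\le d$. Two pairs \emph{collide} if
they have the same $m$ and, for each $i\ge2$, their values of $\be_i$ lie in
the same interval of our subdivision. A collision therefore implies
\beq\label{collide}
\|a^if^{[i]}(n)-a'^if^{[i]}(n')\|\le K^{-i}\qquad(2\le i\le d).
\eeq
Let $E(\Acal)$ count the quadruples $(n,a,n',a')$ for which there is a
collision.

\begin{prop}\label{prop_amp}
If $r>D$ and $q^{1/(2s)}\le K\le H$, then
\[ S\ll H^{1+\ep}
\left(\frac{q^{1/2}E(\Acal)}{H^2|\Acal|^2}\right)^{\frac1{2r}}. \]
\end{prop}

To prove this, put $T(m,\be)=\sum_{b\le K}\chi(m+b)e(\be(b))$. In $S$ we
replace $n$ by $n+ab$, and average over $a\in\Acal$ and $1\le b\le K$. On
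the integers, the indicator function of $(0,H]$ is
$\int_0^1\omega(\xi)e(\xi n)d\xi$ with $\int_0^1|\omega|\ll\log H$. Hence
for some $\xi$ we have
\beq\label{shift}
S\ll\frac{\log H}{K|\Acal|}\sum_{a\in\Acal}\sum_{|n|\le H}|T(m,\be)|,
\eeq
where $m,\be_2,\dots,\be_d$ are attached to $(n,a)$ and
$\be_1=af'(n)+a\xi$. Let $\nu(m,B)$ count the pairs with residue $m$ and
$\be\in B$. Then $\sum\nu\ll H|\Acal|$ and $\sum\nu^2\le E(\Acal)$, so
H\"older's inequality gives
\beq\label{Holder}
S\ll\frac{\log H}{K|\Acal|}(H|\Acal|)^{1-\frac1r}E(\Acal)^{\frac1{2r}}
\Bigl(\sum_{m\bmod q}\sum_B\sup_{\be\in B}|T(m,\be)|^{2r}\Bigr)^{\frac1{2r}}.
\eeq
By Lemma \ref{lemma_box}, (\ref{VMT}) and (\ref{Weil}), the double sum is
$O(q^{1/2}K^{2r+\ep}+qK^DJ)$, where $J$ counts the bad vectors in
$V_{r,d}(K)$. If $K\le q$ then $J\ll K^r\le K^{2r-D}q^{-1/2}$. If $K>q$, we
choose two congruent entries in $O(K^2/q)$ ways. By orthogonality there are
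then at most $|V_{r-1,d}(K)|$ choices for the others, so that
$J\ll K^{2r-D+\ep}/q$. In both cases the double sum is
$O(q^{1/2}K^{2r+\ep})$, which proves the proposition.

We call $\Acal$ \emph{separating} if $|\Acal|\gg H^{1-\ep}/K$ and
$E(\Acal)\ll H^{2+\ep}/K$. With such a set, Proposition \ref{prop_amp} gives
\beq\label{target}
S\ll H^{1+\ep}\bigl(Kq^{1/2}H^{-2}\bigr)^{\frac1{2r}}.
\eeq
For $K=\lceil q^{1/(2s)}\rceil$ and $H\le q$, this is (\ref{HBP}). The
residues $m$ alone lead to the following standard count.

\begin{lemma}\label{lemma_energy}
If $\Acal\subseteq(A/2,A]$ with $A\le H$, the number of quadruples with
$(N+n)a'\equiv(N+n')a\pmod q$ is
$O(H^{1+\ep}|\Acal|+H^2|\Acal|^2/q)$.
\end{lemma}

For the proof, fix $a$ and $a'$ with greatest common divisor $g$. The
integer $(na'-n'a)/g$ is $O(HA/g)$ and lies in a fixed class modulo $q$.
Each value comes from $O(Hg/A)$ pairs $(n,n')$. This gives $O(Hg/A+H^2/q)$
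pairs, and it remains to use $\sum_{a'\le A}(a,a')\ll A^{1+\ep}$.

We will apply Proposition \ref{prop_amp} either with
$K=\lceil q^{1/(2s)}\rceil$ or with $q^{1/(2s)}\le K\le H^{3/4}$. If $K>H$
then $H<q^{1/2}$ and (\ref{target}) is trivial. If $K\le H$ and $H^2\le qK$,
then the integers in $(H/2K,H/K]$ form a separating set, by Lemma
\ref{lemma_energy}. In proving (\ref{target}) we may therefore assume
\beq\label{long}
H^2>qK,\qquad\text{and hence}\qquad K\le H^{3/4}.
\eeq
In this range we rely on the next result, whose proof occupies Section
\ref{sec_spacing}.

\begin{prop}\label{prop_spacing}
Let $4\le k\le d$ and $H^{3/k}\le K\le H^{3/4}$. Then either there is a
separating set, or there is a positive integer $Q$ with
\beq\label{major}
Q\le H^2,\qquad \|Q\al_i\|\le H^{2-i}\quad(k\le i\le d).
\eeq
\end{prop}

\subsection{Proof of Theorem \ref{thm_range}(i)}

Here the leading coefficient suffices. The hypotheses imply $H\le q$. Take
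$K=\lceil q^{1/(2s)}\rceil$, and sort the integers $a\in(H/2K,H/K]$ into
classes according to the interval of our subdivision containing $\al_da^d$.
Collisions occur only within a class. If every class has at most $q/H$
elements, Lemma \ref{lemma_energy} shows that their union is separating, and
(\ref{HBP}) follows.

Otherwise let $\Acal$ be a class with more than $q/H$ elements, so that
$E(\Acal)\ll H^{2+\ep}|\Acal|^2/q$. All the boxes that occur now have the
same last side. In the proof of Lemma \ref{lemma_box} we may thus fix
$\be_d'$, absorb $e(\be_d'b^d)$ into $z_b$, and average over the other
coordinates only. The proof of Proposition \ref{prop_amp} then runs with
$d-1$, $D-d$, $r-d$ in place of $d$, $D$, $r$, and with the same $s$. It
gives $S\ll H^{1+\ep}q^{-1/(4(r-d))}$, which implies (\ref{HBP}) in the
stated range.

\section{Sums of moderate length}\label{sec_moderate}

In this section a pigeonhole argument replaces (\ref{VMT}). Let $K\le q$,
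and partition the integer vectors in $[1,K]^w$ into at most $L$ classes
$\Ccal$. Put $\omega(\Ccal)=|\Ccal|+K^w/L$. Since
$\sum\omega(\Ccal)\le2K^w$, Cauchy's inequality gives
\beq\label{Cauchy}
\Bigl|\sum_{\xbf}z_\xbf\Bigr|^2\le2K^w\sum_\Ccal\frac1{\omega(\Ccal)}
\Bigl|\sum_{\xbf\in\Ccal}z_\xbf\Bigr|^2
\eeq
for any complex $z_\xbf$. There are $O(K^w)$ bad vectors $(\xbf,\xbf')$ in
all, whence
\beq\label{weights}
\sum_\Ccal\frac{|\Ccal|^2}{\omega(\Ccal)}\le K^w,\qquad
\sum_\Ccal\frac{\#\{(\xbf,\xbf')\in\Ccal^2\text{ bad}\}}{\omega(\Ccal)}\ll L.
\eeq
We write $\sigma_i(\xbf)=x_1^i+\dots+x_w^i$.

\begin{prop}\label{prop_moderate}
Let $H=q^h$ with $h>1/2$, and put $\theta=\min(1,2h-1)$. If (\ref{major})
holds, then $S\ll H^{1+\ep}q^{-1/(4w)}$ for any integer
\beq\label{w}
w\ge\frac{k(k-1)}2+\frac{2h(d-k+1)+1/2}\theta .
\eeq
\end{prop}

For the proof we use (\ref{shift}) with $K=\lfloor q^\theta\rfloor$, taking
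for $\Acal$ the integers in $(A/2,A]$, where $A=\max(1,q/H)$. By
(\ref{major}), every $\be$ that occurs satisfies
\beq\label{beta}
\be_i\in Q^{-1}\Z+O(H^2Q^{-1}K^{-i})\qquad(k\le i\le d).
\eeq
We classify $\xbf\in[1,K]^w$ as follows. For $i<k$ we record
$\sigma_i(\xbf)$. For $k\le i\le d$ we record $\sigma_i(\xbf)$ modulo $Q$
and the integer part of $\sigma_i(\xbf)H^2Q^{-1}K^{-i}$. By (\ref{w}) we may
take
\[ L\ll K^{k(k-1)/2}H^{2(d-k+1)}\ll K^wq^{-1/2}. \]

On a given class, $e(\sum_i\be_i\sigma_i(\xbf))$ is a constant of modulus
one times $e(\sum_{i\ge k}u_iv_i(\xbf))$. Here $u_i\ll1$, while
$|v_i(\xbf)|\le1$ and $v_i$ is independent of $\be$. We apply (\ref{Cauchy})
to $T(m,\be)^w$ and expand the last exponential as a power series. Another
use of Cauchy's inequality gives, uniformly for $\be$ as in (\ref{beta}),
\[
|T(m,\be)|^{2w}\ll K^w\sum_{\mathbf j}\frac{c^{|\mathbf j|}}{\mathbf j!}
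\sum_\Ccal\frac1{\omega(\Ccal)}
\Bigl|\sum_{\xbf\in\Ccal}\mathbf v(\xbf)^{\mathbf j}
\prod_{i=1}^w\chi(m+x_i)\Bigr|^2,
\]
where $\mathbf j$ runs over multi-indices and $c=c(d)$. From (\ref{Weil})
and (\ref{weights}) we deduce that
\[ \sum_{m\bmod q}\sup_\be|T(m,\be)|^{2w}
\ll K^w(q^{1/2}K^w+qL)\ll q^{1/2}K^{2w}. \]
Finally we use H\"older's inequality as in (\ref{Holder}), with $w$ for $r$,
grouping the pairs $(n,a)$ by $m$ alone. Since $H|\Acal|\gg q$, the count in
Lemma \ref{lemma_energy} is $O(H^{2+\ep}|\Acal|^2/q)$. The proposition
follows.

\subsection{Proof of Theorem \ref{thm_small}}

We may suppose that $H\ge q^{1/2}$. Take $K=H$ and $\Acal=\{1\}$ in
(\ref{shift}). After altering the linear term of $f$, we obtain
\beq\label{slide}
|S|^{2w}\ll H^{-1+\ep}\sum_{|n|\le H}
\Bigl|\sum_{b\le H}\chi(N+n+b)e(f(n+b))\Bigr|^{2w}.
\eeq
Put $k=\lfloor(d-1)/2\rfloor$, $k'=d-1-k$ and
$F_\xbf(Z)=\sum_{i\le w}f(Z+x_i)$. We classify $\xbf\in[1,H]^w$ by recording
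$\sigma_1(\xbf),\dots,\sigma_k(\xbf)$ and, for $2\le i\le k'$, the
fractional part of $q[F_\xbf]_i$ to within $qH^{-i}$. Since
$q^{1/2}\le H\le q$, we may take
\[ L\ll H^{k(k+1)/2}\prod_{2\le i\le k'}\frac{H^i}q
\le H^{k(k+1)/2+k'(k'-1)/2}=H^{w-1}. \]
If $\xbf$ and $\xbf'$ share a class, then
\[ F_\xbf-F_{\xbf'}=\sum_{i>k}(\sigma_i(\xbf)-\sigma_i(\xbf'))f^{[i]} \]
has degree at most $k'$. Its coefficient of degree $i$ is within $H^{-i}$ of
$q^{-1}\Z$; this is automatic for $i\le1$. So it equals $G/q$, with
$G\in\Z[Z]$, plus a function of variation $O(1)$ on $[-H,H]$.

Now apply (\ref{Cauchy}) in (\ref{slide}) and open the square. For good
$(\xbf,\xbf')$ the sum over $n$ is $O(q^{1/2}\log q)$, by partial summation,
completion and (\ref{Weil}). For bad $(\xbf,\xbf')$ it is $O(H)$. Thus
(\ref{weights}) gives
\[ |S|^{2w}\ll H^{w-1}q^\ep(q^{1/2}H^w+HL)\ll H^{2w-1}q^{1/2+\ep}, \]
which is the theorem.

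\subsection{Proof of Theorem \ref{thm_range}(ii)}

For $r=D+1$, the right side of (\ref{HBP}) is
$H(q^{1/2}/H)^{1/(D+1)}q^\ep$. This case follows from Theorem
\ref{thm_small}, since there $2w\le D+1$.

Now let $d\ge12s$. Take $K=\lceil q^{1/(2s)}\rceil$ and $k=6s$, so that
$K^k\ge H^3$. We may assume (\ref{long}) and, by Proposition
\ref{prop_spacing}, also (\ref{major}). Thus $\theta=2h-1$ lies in
$[1/(2s),1]$. The least $w$ allowed by (\ref{w}) satisfies
\[ w\le18s^2+(d-5s)(1+1/\theta). \]
The right side of (\ref{HBP}) is $Hq^{-\phi/(4r)+\ep}$ with
$\phi=1+2\theta-1/s$, so it suffices to show that $w\phi\le r$. The function
$\phi(1+1/\theta)$ is convex in $\theta$, with values $2s+1$ and $6-2/s$ at
the endpoints. It is therefore at most $2s+2$. As $\phi\le3-1/s$, we find
\[ w\phi\le44s^2-28s+2d(s+1). \]
This is less than $D$ when $d=12s$, and the gap increases with $d$. The
proof is complete.

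\section{Long sums}\label{sec_long}

Put $\nabla_tF(Z)=F(Z+t)-F(Z)$. In terms of the Bernoulli numbers $B_l$,
given by $z/(e^z-1)=\sum B_lz^l/l!$, we define
$\Bcal_tG=\sum_{l=0}^dB_lt^lG^{[l]}$. For polynomials of degree at most $d$
we then have
\beq\label{Bern}
tF'=\Bcal_t\nabla_tF,\qquad
[\Bcal_tG]_i=\sum_{l\ge0}B_l\binom{i+l}lt^l[G]_{i+l}.
\eeq
The numbers $(d+1)!B_l$ with $l\le d$ are integers. We set $c_0=d!(d+1)!$.

Write $\E$ for the mean of a periodic function on $\Z$. Let $F\in\Q[Z]$ have
degree at most $d$, and let $M$ be the least common denominator of its
non-constant coefficients. Then
\beq\label{complete}
\E\,e(F(n))\ll M^{-1/d+\ep},\qquad \E\,\chi(N+n)e(F(n))\ll q^{-1/2}.
\eeq
The first bound is Hua's \cite[Theorem 7.1]{Vau}. For the second we may
assume $q>d$. The Chinese remainder theorem reduces us to $F=G/q^\kappa$,
with $G\in\Z[Z]$, $G(0)=0$ and $\kappa\ge0$ minimal. If $\kappa\le1$ we use
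Weil's bound. If $\kappa\ge2$, averaging over $n\mapsto n+q^{\kappa-1}y$
leaves only the $O(1)$ classes modulo $q$ with $q\mid G'(n)$.

In the next two lemmas $X$ is a large integer, $I$ is a set of at most $X$
consecutive integers, $3\le k\le d$, and $p$ is a real polynomial of degree
less than $k$.

\begin{lemma}\label{lemma_periodic}
Let $\phi$ have period $M\le X^{3/4}$, with $|\phi|\le1$. There is a
polynomial $p^\flat\in\Q[Z]$ of degree less than $k$ such that
\[ \sum_{n\in I}\phi(n)e(p(n))\ll X^{1-\frac1{10k^2}}
+X\,|\E\,\phi(n)e(p^\flat(n))|. \]
\end{lemma}

To prove this we may assume $I\subseteq[1,X]$. For $0\le y\le X^{1/10}$,
replacing $p(n)$ by $p(n+My)$ changes the sum by $O(X^{17/20})$. Consider
the points $(p^{[i]}(My))_{1\le i<k}$ and the boxes for degree $k-1$ with
$K=X$. Suppose first that the points lie in distinct boxes. By Lemma
\ref{lemma_box} and (\ref{VMT}), the $k(k-1)$-th powers of the moduli of the
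shifted sums then add up to $O(X^{k(k-1)+\ep})$. The first term of the bound
therefore suffices.

Suppose next that $y<y'$ give the same box, and put $t=M(y'-y)$. For
$i\ge1$, the coefficient of $Z^i$ in $(\nabla_tp)(My+Z)$ is within $X^{-i}$
of an integer. Since $My\le X$, it follows that
$\|[\nabla_tp]_i\|\ll X^{-i}$. With $M'=c_0t\ll X^{17/20}$, we get
$\|M'[p]_i\|\ll X^{1-i}$ for $i\ge2$ from (\ref{Bern}). Hence $p=p_0+\mu$,
where $M'p_0\in\Z[Z]$ has degree less than $k$, and $\mu''\ll(M'X)^{-1}$ on
$[0,X]$.

Cut $I$ into $O(X/V)$ intervals of length at most $V=(M'X)^{1/2}$. On each,
$\mu$ differs from a linear function by one of variation $O(1)$. The
function $\Phi(n)=\phi(n)e(p_0(n))$ has period $M'$. By its finite Fourier
expansion and partial summation, each interval contributes
\[ \ll(V+M'\log M')\max_{j\in\Z}|\E\,\Phi(n)e(jn/M')|. \]
Since $M'\log M'\ll V$, the lemma follows.

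\begin{lemma}\label{lemma_prime}
Let $\ell$ be a prime with $X^{1/2}\le\ell\le X^{3/2}$. If the degree of
$G\in\Z[Z]$ modulo $\ell$ lies between $k+2$ and $d$, then
\[ \sum_{n\in I}e(G(n)/\ell+p(n))\ll X^{1-\frac1{10k^2}}. \]
\end{lemma}

Call the sum $U$, and put $V=\lfloor X^{1/(4k)}\rfloor$ and $w=k(k+1)/2$.
We average over the shifts $n\mapsto n+b$ with $b\le V$, at a cost $O(V)$.
H\"older's inequality and Lemma \ref{lemma_box} give
\[
|U|^{2w}\ll V^{2w}+X^{2w-1}V^{k(k-1)/2-2w}\sum_{\xbf\in V_{w,k-1}(V)}
\Bigl|\sum_{n\in I}e\Bigl(\frac1\ell\sum_{j\ge k}\delta_jG^{[j]}(n)\Bigr)\Bigr|,
\]
where $\delta_j=\sum_{i\le w}(x_i^j-x_{w+i}^j)$. The vectors with
$\delta_k=0$ lie in $V_{w,k}(V)$, and for them we use the trivial bound. For
the others $0<|\delta_k|<\ell$, so the polynomial in $n$ has degree at least
two modulo $\ell$. By completion and Weil's bound, the inner sum is then
$O(X\ell^{-1/2}+\ell^{1/2}\log\ell)$, which is $O(X^{3/4+\ep})$. Now
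(\ref{VMT}) yields
\[ |U/X|^{2w}\ll X^\ep(V^{-k}+X^{-1/4})\ll X^{-1/4+\ep}, \]
and this proves the lemma.

\subsection{Proof of Theorem \ref{thm_main}}

We take $C=10^6$. The bound is trivial for $d\le C$, so let $d>C$ and put
\[ k_0=\lfloor d/1000\rfloor,\qquad
K=\bigl\lceil\max(q^{1/(2s)},H^{3/k_0})\bigr\rceil. \]
It is enough to prove either (\ref{target}) or
\beq\label{enough}
S\ll H^{1-1/D+\ep}+Hq^{-1/2}.
\eeq
We may assume (\ref{long}), and also (\ref{major}) with $k=k_0$.

Suppose that $H=q^h$ with $h\le100$. By (\ref{long}) we have $2h-1>3h/k_0$,
so $2h/\theta\le k_0$ in Proposition \ref{prop_moderate}. We may therefore
take $w=k_0d$. Since $4hw\le D$, we obtain (\ref{enough}).

From now on $q<H^{1/100}$. For $i\ge k_0$ write $\al_i=\rho_i+\lambda_i$,
where the $\rho_i$ are the rational approximations given by (\ref{major}).
Let $Q_j$ be the least common denominator of $\rho_j,\dots,\rho_d$, and let
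$\Pi_j$ be its largest divisor composed of primes exceeding $H^{2/3}$. Then
$\Pi_{j+1}\mid\Pi_j$, and $\Pi_{k_0}$ has at most two prime factors, counted
with multiplicity. So we can choose $k\in\{k_0,k_0+2,k_0+4\}$ with
$\Pi_k=\Pi_{k+2}$. We now write $Q=Q_k$, $\Pi=\Pi_k$ and
$g(Z)=\sum_{i\ge k}\rho_iZ^i$. We still have $Q\le H^2$ and
$|\lambda_i|\le H^{2-i}/Q$.

\medskip\noindent\emph{Case 1: $\Pi\ge H$.}
Let $\Acal$ consist of the primes in $(H/2K,H/K]$ not dividing $qQ$, and put
$G=Qg$. For $i\ge k$ we have
\[ Qa^if^{[i]}(n)=a^iG^{[i]}(n)+O(H^2K^{-i}). \]
Since $K^k\ge H^3$, the inequalities (\ref{collide}) force
\beq\label{congr}
a^iG^{[i]}(n)\equiv a'^iG^{[i]}(n')\pmod Q\qquad(k\le i\le d).
\eeq
Fix $(n',a')$, and let $\ell^\kappa$ exactly divide $\Pi$, with $\ell$
prime. Modulo $\ell$, the leading term of $G$ is $cZ^j$ for some $j\ge k+2$.
The congruence (\ref{congr}) with $i=j$ allows at most $d$ values of $a$
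modulo $\ell$. The one with $i=j-1$ then determines $n$ modulo $\ell$. The
Jacobian of these two equations is congruent to $\pm(jca^{j-1})^2$, which is
nonzero modulo $\ell$. By Hensel's lemma there are thus at most $d$
solutions modulo $\ell^\kappa$.

Hence $(n,a)$ lies in one of at most $d^2$ classes modulo $\Pi$. As
$\Pi\ge H$, we get $E(\Acal)\ll H|\Acal|$. So $\Acal$ is separating and
(\ref{target}) holds.

\medskip
In the other cases we cut the sum into intervals of length at most
$X=\lfloor H^{99/100}\rfloor$. Expand $f-g$ about an endpoint of such an
interval. The term of degree $i\ge k$ has variation $O(H^{2-i}X^i)=O(1)$. By
partial summation, (\ref{enough}) will follow if we show that
\beq\label{S0}
S_0:=\sum_{n\in I}\chi(N+n)e(g(n)+p(n))\ll X(H^{-1/D}+q^{-1/2})
\eeq
whenever $|I|\le X$ and $\deg p<k$.

\medskip\noindent\emph{Case 2: $Q\le H^{2/3}$.}
The function $\chi(N+n)e(g(n))$ has period $qQ\le X^{3/4}$. Thus (\ref{S0})
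follows from Lemma \ref{lemma_periodic} and the second bound in
(\ref{complete}).

\medskip\noindent\emph{Case 3: $Q>H^{2/3}$ and $\Pi<H$.}
Here $\Pi$ is $1$ or a prime. Starting from the prime factorization of
$Q/\Pi$, merge two factors whenever their product is at most $H^{2/3}$. At
most five factors remain at the end, because $Q\le H^2$. Therefore
\[ Q=R_0R_1\cdots R_5,\qquad 1\le R_1,\dots,R_5\le H^{2/3}, \]
where either $R_0=\Pi$ is prime, or $\Pi=1$ and $H^{1/3}<R_0\le H^{2/3}$.

We apply van der Corput's inequality five times, with shifts $t_i=qR_iy_i$,
where $1\le y_i\le H^{1/100}$. The character is invariant under these
shifts, so it is discarded at the first use of Cauchy's inequality. For some
choice of the $y_i$ and some interval $I_1\subseteq I$ we obtain
\beq\label{vdC}
\Bigl|\frac{S_0}X\Bigr|^{32}\ll H^{-\frac1{100}}+\frac{|S_1|}X,\qquad
S_1=\sum_{n\in I_1}e\bigl(\nabla_{t_1}\cdots\nabla_{t_5}(g+p)(n)\bigr).
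\eeq
Let $g^*$ consist of the terms of degree at least $k-5$ in the new phase.
These come from $g$ alone, and so are rational. Let $Q^*$ be their least
common denominator.

Write $\Mcal_j(F)$ for the additive group generated by the $[F]_i$ with
$i\ge j$. For integral $t$ and $j\ge1$, Taylor's formula and (\ref{Bern})
show that
$c_0t\Mcal_j(F)\subseteq\Mcal_{j-1}(\nabla_tF)\subseteq t\Mcal_j(F)$. Hence
\beq\label{modules}
c_0^5t_1\cdots t_5\Mcal_j(g)\subseteq\Mcal_{j-5}(g^*)
\subseteq t_1\cdots t_5\Mcal_j(g)\qquad(j\ge k).
\eeq
With $j=k$ this gives $Q^*\mid R_0$ and $Q^*\gg R_0H^{-1/10}\ge H^{1/5}$.

If $\Pi=1$ then $Q^*\le X^{3/4}$. We use Lemma \ref{lemma_periodic} with
$\phi=e(g^*)$ and with $k-5$ for $k$. The common denominator for
$g^*+p^\flat$ is a multiple of $Q^*$, so Hua's bound gives
\beq\label{S1}
S_1\ll X^{1-\frac1{10k^2}}+XH^{-\frac1{6d}}.
\eeq
If $\Pi$ is a prime $\ell$, then $\ell g^*\in\Z[Z]$. Moreover $\ell$ divides
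$Q_{k+2}$ but not $c_0t_1\cdots t_5$. By (\ref{modules}) with $j=k+2$, the
degree of $\ell g^*$ modulo $\ell$ is at least $k-3$. Lemma
\ref{lemma_prime}, with $k-5$ for $k$, again gives (\ref{S1}).

Combining (\ref{vdC}) and (\ref{S1}), and recalling that $d>10^6$ and
$k\le d/1000+4$, we find that $S_0\ll XH^{-1/D}$. This proves (\ref{S0}),
and with it the main bound of the theorem. For the last assertion, note that
$H\le q^{d/(4Cs)}$ implies both $H^{C/d}\le q^{1/(4s)}$ and
$H^{1/r}\le q^{1/2}$.

\subsection{Proof of Theorem \ref{thm_R}}

Since $d$ is only an upper bound for the degree, we may assume $d\ge8C$.
Take $r=D+d$ and $\ep=C/(dr)$ in Theorem \ref{thm_main}. For $H\ge q^{1/2}$
we have $q^{1/(4d)}\le H^{C/d}$ and $H\le(H/q^{1/4})^2$. The first term of
the bound is therefore
\[ \ll H\bigl(q^{1/4}H^{-1+2C/d}\bigr)^{1/r}
\le H\bigl(q^{1/4}/H\bigr)^{(1-4C/d)/r}. \]
We may thus take $R=(D+d)/(1-4C/d)=D+O(d)$.

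\section{Proof of Proposition \ref{prop_spacing}}\label{sec_spacing}

Put $A=H/K$. We show, by downward induction on $j$ from $d+1$ to $k$, that
either there is a separating set or there is a positive integer $Q$ with
\beq\label{ind}
Q\ll HA,\qquad\|Q\al_i\|\ll AH^{1-i}\quad(j\le i\le d).
\eeq
Since $K$ is large, the case $j=k$ gives (\ref{major}). For $j=d+1$ we take
$Q=1$.

Let $k\le j\le d$, and suppose that (\ref{ind}) holds with $j+1$ in place of
$j$. For $j<i\le d$ write
\[ \al_i=\rho_i+\lambda_i,\qquad Q\rho_i\in\Z,\qquad
\lambda_i\ll AH^{1-i}/Q. \]
On replacing $Q$ by a divisor, we may assume that it is the least common
denominator of these $\rho_i$. Put $\rho(Z)=\sum_{i>j}\rho_iZ^i$. We first
show that two independent collisions yield an approximation to the next
coefficient, without enlarging the bounds for the earlier ones.

\begin{lemma}\label{lemma_two}
Let $a,a'\asymp A$ be positive integers coprime to $Q$. Suppose that
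(\ref{collide}) holds for $(n,n')=(n_1,n_1')$ and $(n_2,n_2')$, where all
four integers lie in $[-H,H]$, and that
\[ \tau=(n_2-n_1)a'-(n_2'-n_1')a\ne0. \]
Then $Q\mid c_0\tau$, and
\[ \|c_0\tau\al_ja^{j-1}\|\ll AK^{1-j},\qquad
\tau\lambda_i\ll AH^{1-i}\quad(i>j). \]
\end{lemma}

For the proof, put $u'=n_2'-n_1'$ and $t=\tau/a'$. Then $\tau\ll HA$ and
$t\ll H$. For polynomials of degree at most $d$ we define the linear maps
\begin{align*}
(\Lcal_\nu F)(Z)&=F(n_\nu+aZ)-F(n_\nu'+a'Z)\qquad(\nu=1,2),\\
\Psi(G_1,G_2)&=a'\Bcal_t\Bigl\{G_2\Bigl(\frac{Z-n_1}a-\frac{u'}{a'}\Bigr)
-G_1\Bigl(\frac{Z-n_1}a\Bigr)\Bigr\}.
\end{align*}
When $G_\nu=\Lcal_\nu F$, the expression in braces is $F(Z+t)-F(Z)$. Hence
(\ref{Bern}) gives
\beq\label{identity}
\Psi(\Lcal_1F,\Lcal_2F)=\tau F'.
\eeq
Three properties of $\Psi=\Psi(G_1,G_2)$ can be read off from its definition
and the second formula in (\ref{Bern}).
\begin{itemize}
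\item[(a)] If $[G_\nu]_i\ll K^{-i}$ for all $i\ge2$, then
$[\Psi]_i\ll AH^{-i}$ for all $i\ge2$.
\item[(b)] If $G_1,G_2\in\Z[Z]$, then $(d+1)!\,\Psi$ has coefficients in
$\Z[1/(aa')]$.
\item[(c)] If $G_1,G_2$ have degree at most $j$, then so does $\Psi$, and
$[\Psi]_j=a'a^{-j}([G_2]_j-[G_1]_j)$. If this vanishes, then
\[ a^{j-1}[\Psi]_{j-1}=a'[G_2]_{j-1}-a'[G_1]_{j-1}-ju'[G_2]_j. \]
\end{itemize}

By (\ref{collide}) we have $\Lcal_\nu f=\gamma_\nu+\delta_\nu$, where
$\gamma_\nu\in\Z[Z]$ and $|[\delta_\nu]_i|\le K^{-i}$ for $i\ge2$. From here
on we take
\[ G_\nu=\gamma_\nu-\Lcal_\nu\rho=\Lcal_\nu(f-\rho)-\delta_\nu,\qquad
\Psi=\Psi(G_1,G_2). \]
The first expression for $G_\nu$ shows that $QG_\nu\in\Z[Z]$. The second
shows that $Q[G_\nu]_i\ll HAK^{-i}\le H^{-1}$ for $i>j$. These coefficients
must vanish, so $\deg G_\nu\le j$. By (\ref{identity}) and (a),
\beq\label{coeff}
i\tau[f-\rho]_i=[\Psi]_{i-1}+O(AH^{1-i})\qquad(3\le i\le d+1).
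\eeq
Take $i=j+1$, with the convention $\lambda_{d+1}=0$. Then (c) gives
\[ Q([G_2]_j-[G_1]_j)\ll QA^{j-1}\bigl(|\tau\lambda_{j+1}|+AH^{-j}\bigr)
\ll HAK^{-j}\le H^{-1}. \]
This integer also vanishes. So $\deg\Psi\le j-1$, and $\psi=[\Psi]_{j-1}$
satisfies $Qa^{j-1}\psi\in\Z$. Now (\ref{coeff}) gives the required bound
for $\tau\lambda_i$, together with
\beq\label{alj}
j\tau\al_ja^{j-1}=a^{j-1}\psi+O(AK^{1-j}).
\eeq

It remains to remove the denominator $Q$. By (\ref{identity}) we have
$\Psi(\gamma_1,\gamma_2)=\Psi+\tau\rho'$. Here $\Psi$ has degree less than
$j$, while $\rho'$ has only terms of degree at least $j$. Thus (b) shows
that the numbers
\[ (d+1)!\,a^{j-1}\psi\qquad\text{and}\qquad(d+1)!\,i\tau\rho_i\quad(i>j) \]
lie in $\Z[1/(aa')]$. They also lie in $Q^{-1}\Z$, and $(Q,aa')=1$, so they
are integers. It follows that $Q\mid c_0\tau$. Multiplying (\ref{alj}) by
$c_0/j$ completes the proof of Lemma \ref{lemma_two}.

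\medskip
Let $C_1=C_1(d)$ be a large constant. Let $U$ be the largest real number
such that $UQ\le C_1HA$ and $UQ|\lambda_i|\le C_1AH^{1-i}$ for all $i>j$.
Call a real number $\xi$ \emph{$\eta$-close} if $\|v\xi\|\le\eta$ for some
integer $1\le v\le U$. Taking $v=c_0|\tau|/Q$, we see that under the
hypotheses of Lemma \ref{lemma_two},
\beq\label{close}
Q\al_ja^{j-1}\text{ is $\eta^*$-close, where }\eta^*=C_1AK^{1-j}.
\eeq
We remove the factor $a^{j-1}$ one prime at a time. Put $l=d^2$ and
$P=A^{1/l}$. Then $P^d\le H^{1/d}\le K^{1/3}$, so that
\beq\label{room}
U\eta^*P^{j-1}\ll H^3K^{-1-j}P^d\le K^{-2/3}.
\eeq

\begin{lemma}\label{lemma_lift}
Let $0<\eta\le\eta^*$, and suppose that $\xi$ is not
$\eta(2/P)^{j-1}$-close. Then $\xi p^{j-1}$ is $\eta$-close for only
$O(\log H)$ primes $p\in(P/2,P]$.
\end{lemma}

For each such prime choose integers $1\le v_p\le U$ and $b_p$ with
$|v_p\xi p^{j-1}-b_p|\le\eta$. For any two of them, (\ref{room}) gives
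\[ |b_pv_{p'}p'^{j-1}-b_{p'}v_pp^{j-1}|\le2U\eta P^{j-1}<1. \]
The fractions $b_p/(v_pp^{j-1})$ therefore have a common value, say $b/v$ in
lowest terms, with $1\le v\le UP^{j-1}$. If one of our primes did not divide
$v$, we would have $v\mid v_p$ and $|v\xi-b|\le\eta p^{1-j}$, contrary to
hypothesis. So they all divide $v$, and the lemma follows.

\medskip
We can now finish the induction. For $0\le\nu\le l$ put
$\eta_\nu=\eta^*(2/P)^{(j-1)(l-\nu)}$, so that $\eta_l=\eta^*$ and
$\eta_0\ll AH^{1-j}$. If $Q\al_j$ is $\eta_0$-close, with multiplier $v$,
then $vQ$ satisfies (\ref{ind}), by the definition of $U$.

Suppose that it is not. By Lemma \ref{lemma_lift} we can choose primes
$p_1,\dots,p_l\in(P/2,P]$ in succession, none dividing $qQ$, so that
$Q\al_j(p_1\cdots p_\nu)^{j-1}$ is not $\eta_\nu$-close for any $\nu$. Since
$P\ge H^{1/(4l)}$, there are $\gg P/\log P$ choices at each step. The set
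$\Acal$ of the products $p_1\cdots p_l$ lies in $(2^{-l}A,A]$, and has
$\gg A(\log H)^{-l}$ elements.

No $a\in\Acal$ satisfies (\ref{close}). Hence, for given $a,a'\in\Acal$, all
collisions between pairs $(n,a)$ and $(n',a')$ have the same value of
$na'-n'a$. There are thus $O(K(a,a'))$ of them, and
\[ E(\Acal)\ll K\sum_{a,a'\le A}(a,a')\ll KA^2\log H=\frac{H^2\log H}K. \]
So $\Acal$ is separating. This completes the induction and proves
Proposition \ref{prop_spacing}.

\end{document}
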